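\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Rips}{\operatorname{Rips}}
\newcommand{\sRips}{\operatorname{sRips}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\RR}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\title[Selective Rips complexes detect all deformations]{Persistent Homology with Selective Rips complexes detects all deformations of Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

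\begin{document}
\maketitle

\begin{abstract}
We show that persistent homology with selective Rips complexes detects every non-trivial deformation of every closed Riemannian manifold. In each direction in the space of metrics, the interleaving distance grows linearly if and only if the Gromov--Hausdorff distance does. In particular, a smooth family of metrics with constant persistent homology consists of isometric metrics, a statement that fails for ordinary Rips complexes on every closed manifold of dimension at least two. The same invariant determines dimension, volume and diameter. The main tool is a construction of balanced trivalent geodesic webs with angles larger than $60^\circ$. Such a web supports a packing of small balls, whose diameter is a birth or death scale.
\end{abstract}

\section{Introduction}

At small scales the Rips complex of a closed Riemannian manifold has the homotopy type of the manifold \cite{Hau}, and so it carries no trace of the metric. At larger scales the metric does affect persistent homology (PH). A central problem of the subject is to determine how much of the metric can be read back from PH.

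The known answers identify particular geometric quantities as birth or death scales.
\begin{enumerate}
\item \textbf{Rips complexes} encode the lengths of a shortest homology base \cite{V1}, the lengths of certain further geodesic circles \cite{AA,V2}, and the filling radius \cite{LMO}. M\'emoli and Wang \cite{MW} showed that all their transitions are governed by stationary values of the diameter function.
\item \textbf{Selective Rips complexes} were introduced by Virk \cite{V3}, who used them to detect geodesic circles that are bottleneck loops with small convex neighborhoods. They also detect local minima of the distance function \cite{GV}. Leme\v z and Virk \cite{LV} extended them to arbitrary sequences of scales and proved a reconstruction theorem. We work with this general version.
\end{enumerate}
These results leave open whether a metric can be changed without changing PH. Injectivity theorems are known for other constructions, namely for transforms of shapes embedded in Euclidean space \cite{TMB} and for generic metric graphs \cite{OS}. A coarse version for an intrinsic transform is given in \cite{MOS}.

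In this paper we \textbf{consider the metric as a whole}. Let $d_I$ be the interleaving distance between the PH of selective Rips complexes of two spaces (Definition \ref{DefSRips}). It is bounded above by twice the Gromov--Hausdorff distance $d_{GH}$. Our \textbf{main result} (Theorem \ref{ThmMain}) is a converse at first order: if $g_\tau=g+\tau h+o(\tau)$ are Riemannian metrics on a closed manifold and $h$ is not a Lie derivative of $g$, then there is $\kappa>0$ with
$$
d_I(g_\tau,g)\geq \kappa|\tau| \qquad\text{for all small }\tau .
$$
Lie derivatives must be excluded, since they are tangent to families of isometric metrics. No assumption is made on curvature, topology, symmetry or genericity. It follows that \textbf{every smooth deformation preserving this PH is trivial} (Corollary \ref{CorRigid}). We also show that this PH determines dimension, volume and diameter, and that only finitely many hyperbolic surfaces or flat manifolds can share it.

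The analogous rigidity statement for the Laplace spectrum is known in negative curvature \cite{GK,CS} and is false in general \cite{GW}. For the lengths of closed geodesics, whose recovery motivates \cite{V3}, it fails already on the two-sphere because of Zoll metrics \cite{Be1}. For ordinary Rips complexes it fails on every closed manifold of dimension at least two (Subsection \ref{SubExample}). We do not prove that two arbitrary manifolds with the same PH are isometric; that question remains open.

The proof relates selective Rips complexes to spaces of packings by equal balls. Gromov \cite{Gro} proposed to study a manifold through the homotopy spectra of such spaces and noted that, in non-negative curvature, these spectra show the lengths of closed geodesics. Baryshnikov, Bubenik and Kahle \cite{BBK} identified mechanically balanced packings as the relevant critical points. Our task is to produce, for a given $h$, a balanced packing that is homologically essential and reacts to $h$. The difficulty is that two balls touching a third one subtend an angle of at least roughly $60^\circ$ at its center, whereas the frameworks that naturally react to $h$ have vertices of very high degree. We resolve these vertices into \textbf{junctions}, built from the funicular polygons of graphic statics. We also borrow the stiff energies of rigidity theory \cite{CW} and the compactness argument behind Nystr\"om's method \cite{Ans}.

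Section 2 fixes the terminology. Section 3 constructs the packings. Section 4 introduces selective Rips complexes and compares them with configuration spaces. Section 5 contains the main theorem, followed by applications in Subsection 5.1 and the example of Rips complexes in Subsection 5.2.

\section{Preliminaries}

Manifolds are smooth, closed and connected, metrics and tensors are smooth, and homology has coefficients in $\mathbb Z_2$. Let $(M,g)$ be a Riemannian manifold of dimension $m\geq2$ with distance $d$. Choose $\varrho>0$ such that every ball of radius at most $\varrho$ is strongly convex and its radial contraction to the center does not increase distances. A single $\varrho$ serves all metrics that are $C^2$-close to $g$.

For $0<d(x,y)<\varrho$ let $u(x,y)\in T_xM$ be the initial velocity of the shortest unit speed geodesic $\gamma$ from $x$ to $y$. For a symmetric $2$-tensor $h$ and a vector field $X$ put
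$$
Ih(x,y)=\frac12\int_\gamma h(\dot\gamma,\dot\gamma),\qquad
\partial X(x,y)=-\la X(x),u(x,y)\ra-\la X(y),u(y,x)\ra .
$$
These are the derivatives of $d(x,y)$ when the metric moves in the direction $h$ and when the points move in the direction $X$. Hence $\partial X=I(\cL_Xg)$ for smooth $X$. We call $h$ \textbf{trivial} if $h=\cL_Xg$ for some smooth $X$.

\begin{lemma}\label{LemSmooth}
Let $0<2R<\varrho$ and let $X$ be a continuous vector field with $\partial X(x,y)=Ih(x,y)$ whenever $R<d(x,y)<2R$. Then $X$ is smooth and $h=\cL_Xg$.
\end{lemma}

\begin{proof}
Given $x_0$, choose $y_1,\dots,y_m$ at distance $3R/2$ from $x_0$ in independent directions. The equations for the pairs $(x,y_i)$ express $X(x)$ smoothly in terms of $x$ near $x_0$. Thus $X$ is smooth, and $h-\cL_Xg$ integrates to zero over every geodesic with length in $(R,2R)$. Differentiating with respect to the length shows that $h-\cL_Xg$ vanishes on every unit vector.
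\end{proof}

Let $\Gamma$ be a finite graph with vertex set $V(\Gamma)$. For $x\in M^{V(\Gamma)}$ let $\ell_e(x)$ be the distance between the endpoints of the edge $e$. We call $x$ a \textbf{framework} if all $\ell_e(x)$ lie in $(0,\varrho)$, and we draw its edges as shortest geodesics. It is \textbf{rigid} if the common kernel of the differentials $d\ell_e$ at $x$ consists of restrictions of Killing fields. A \textbf{stress} of $x$ is a family of real weights $w_e$ with $\sum_e w_e\,d\ell_e=0$ at $x$. Equivalently, at each vertex $v$ the forces $w_{vv'}u(x_v,x_{v'})$ add up to zero. We write
$$\la w,h\ra=\sum_e w_e\,Ih(e).$$
A \textbf{web} is a connected embedded trivalent framework in which the angle between any two adjacent edges lies in $(60^\circ,180^\circ)$. Being a web is an open condition.

\begin{lemma}\label{LemStress}
A non-zero stress of a web has no zero weight and is unique up to a scalar. The same holds for any connected trivalent graph with three pairwise non-parallel unit vectors assigned to the edges at each vertex.
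\end{lemma}

\begin{proof}
Three pairwise non-parallel vectors satisfy at most one linear relation up to scale, and such a relation involves all three. So the weight of one edge determines the weights of its neighbors, and they vanish together with it.
\end{proof}

We record births and deaths in the following way. A \textbf{window} is a quadruple $\omega=(a,t,t',b)$ with $0<a\le t\le t'\le b$. Put $\omega^\delta=(a+\delta,t-\delta,t'+\delta,b-\delta)$. A filtration $\{Y_r\}$ has an \textbf{event} in $\omega$ if the inclusion-induced map
$$
H_*(Y_{t'},Y_a)\to H_*(Y_b,Y_t)
$$
is non-zero. In terms of bars, this means that some bar is born between $t$ and $t'$ and lives until $b$, or some bar alive at $a$ dies between $t$ and $t'$. If we increase $a$ and $t'$ and decrease $t$ and $b$ so that the result is a window, an event remains an event, because the old map factors through the new one.

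\begin{lemma}\label{LemTame}
Let $Y_r=\{f<r\}$ for a continuous function $f$ on a compact polyhedron, and let $0<a<c<b$. There is $\theta>0$ such that there is no event in $(a,t,t',b)$ whenever $[t,t']\subset(c-\theta,c+\theta)\setminus\{c\}$.
\end{lemma}

\begin{proof}
For $a<t<b$ let $A_t$ be the image of $H_*(Y_a)$ in $H_*(Y_t)$ and let $B_t$ be the image of $H_*(Y_t)$ in $H_*(Y_b)$. Both inclusions factor through compact polyhedra, so the dimensions of $A_t$ and $B_t$ are finite. They are also monotone in $t$, hence constant on $(c-\theta,c)$ and on $(c,c+\theta)$ for some $\theta$. For $[t,t']$ as in the statement, $A_t\to A_{t'}$ is therefore injective and $B_t=B_{t'}$.

Take $z\in H_*(Y_{t'},Y_a)$. Its boundary vanishes in $A_{t'}$, hence in $A_t$. So the image of $z$ in $H_*(Y_{t'},Y_t)$ comes from $H_*(Y_{t'})$. As $B_{t'}=B_t$, it vanishes in $H_*(Y_b,Y_t)$.
\end{proof}

\section{Geometric Lemmas}

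This section constructs the packing that will detect a given deformation. We first find a rigid framework with nearly isotropic forces. We then turn it into a web by resolving its vertices, and finally we subdivide the web.

\textbf{Assumptions and notation for this section}:
\begin{enumerate}
\item $h$ is a non-trivial symmetric $2$-tensor and $\cG$ is the compact isometry group of $(M,g)$. For a stress $w$ put $\mu(w)=\min_{\phi\in\cG}\la w,\phi^*h\ra$.
\item $R=\varrho/10$ and $\nu$ is the normalized volume measure.
\item $\psi(x,y)=\chi(d(x,y))/J(x,y)$, where $\chi\geq0$ is continuous and positive exactly on $(R,2R)$, and $J(x,y)$ is the Jacobian of $\exp_x$ at $\exp_x^{-1}y$. The function $J$ is symmetric, since the Wronskian of Jacobi fields is constant. Thus $\psi$ is symmetric, and $u(x,\cdot)$ pushes $\psi(x,y)\,d\nu(y)$ forward to a rotation invariant measure on the unit sphere of $T_xM$.
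\item $S_N$ consists of the first $N$ terms of a sequence of independent $\nu$-distributed points, and $\nu_N$ is the uniform probability measure on $S_N$. The framework $\Gamma_N$ joins $x,y\in S_N$ whenever $R<d(x,y)<2R$.
\item The sequence is fixed so that the following almost sure properties hold: $\nu_N\to\nu$ weakly; no three points of $S_N$ lie on a geodesic shorter than $\varrho$; if $m\geq3$, edges without a common endpoint are disjoint; if $m=2$, no point outside $S_N$ lies on three edges.
\end{enumerate}

\begin{lemma}\label{LemSample}
For all large $N$ the framework $\Gamma_N$ is connected and rigid, and it has a stress $w^N$ such that $\mu(w^N)\neq0$ and
$$
\max_e\big|Nw^N_e/\psi(e)-1\big|\to0\quad\text{as }N\to\infty .
$$
\end{lemma}

\begin{proof}
For large $N$, any two points of $S_N$ closer than $R/10$ have a common neighbor, so $\Gamma_N$ is connected. Call a vector field on $S_N$ normalized if it is orthogonal in $L^2(\nu_N)$ to all Killing fields. Subtracting a Killing field normalizes $X$ and does not change $\partial X$.

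We need a compactness statement. Let $F_N\to F$ be a uniformly convergent sequence of continuous symmetric functions on $\{R\le d\le2R\}$. Let $X_N$ be normalized fields such that $\psi\cdot(F_N-\partial X_N)$ is a stress of $\Gamma_N$, for infinitely many $N$. The stress equation at $x\in S_N$ reads
$$
B_N(x)X_N(x)=-\int\psi(x,y)\big[F_N(x,y)+\la X_N(y),u(y,x)\ra\big]u(x,y)\,d\nu_N(y),
$$
where $B_N(x)=\int\psi(x,y)\,u(x,y)\otimes u(x,y)\,d\nu_N(y)$ converges uniformly to a positive multiple of the identity. This formula extends $X_N$ to $M$. It also shows that the fields $X_N/\max\{1,\|X_N\|_\infty\}$ are equicontinuous.

Suppose $\|X_N\|_\infty\to\infty$ along a subsequence. Then these fields subconverge to a non-zero continuous field $X$ that is orthogonal in $L^2(\nu)$ to the Killing fields and satisfies
\begin{equation}\label{EqHom}
\int\psi(x,y)\,\partial X(x,y)\,u(x,y)\,d\nu(y)=0\quad\text{for all }x.
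\end{equation}
Pairing with $X(x)$, integrating and symmetrizing gives $\iint\psi\,(\partial X)^2=0$. By Lemma \ref{LemSmooth}, $X$ is a Killing field, so $X=0$. This is a contradiction. Hence $X_N$ is bounded, and every subsequence has a uniformly convergent subsequence.

We use this three times. First take $F_N=0$. Non-zero normalized fields with $\partial X_N=0$ on $\Gamma_N$ could be rescaled to be unbounded. So $\Gamma_N$ is rigid for large $N$.

Next take $F_N=1$ and let $X_N$ be a normalized minimizer of $\sum_e\psi(e)(1-\partial X(e))^2$. Then $w=\psi\cdot(1-\partial X_N)/N$ is a stress. Since $\int\psi(x,y)u(x,y)\,d\nu(y)=0$, every limit of $X_N$ satisfies \eqref{EqHom} and therefore vanishes. So $w$ has the required asymptotics.

Finally, we claim that for large $N$ there is no $\phi\in\cG$ such that $\la\cdot,\phi^*h\ra$ vanishes on all stresses. Otherwise linear algebra gives $I(\phi_N^*h)=\partial X_N$ on the edges of $\Gamma_N$ for infinitely many $N$, with $X_N$ normalized. We may assume $\phi_N\to\phi$ and take $F_N=I(\phi_N^*h)$. A limit $X$ satisfies $\partial X=I(\phi^*h)$ on $\{R<d<2R\}$. By Lemma \ref{LemSmooth} the tensor $\phi^*h$ is trivial, and so is $h$. This proves the claim.

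If $\mu(w)\neq0$, put $w^N=w$. Otherwise choose $\phi$ with $\la w,\phi^*h\ra=0$. By the claim, an arbitrarily small perturbation $w^N$ of $w$ among stresses has $\la w^N,\phi^*h\ra<0$.
\end{proof}

\begin{definition}
Let $\mathcal F$ be a finite family of non-zero vectors in $\RR^m$. A \textbf{junction} for $\mathcal F$ is a connected embedded trivalent graph in $\RR^m$ consisting of finitely many segments and of one ray in the direction of each $F\in\mathcal F$, with the following properties. All angles lie in $(60^\circ,180^\circ)$. The segments carry positive weights which, together with the weights $|F|$ on the rays, are in equilibrium at every vertex.
\end{definition}

\begin{lemma}\label{LemRing}
For each $N$ let $\mathcal F_N$ be a finite family of pairwise non-parallel vectors in $\RR^m$ with sum zero. Suppose that $\max_{F\in\mathcal F_N}|F|\to0$ and that $\sum_{F\in\mathcal F_N}|F|\,\delta_{F/|F|}$ converges weakly to a non-zero rotation invariant measure $du$. Then $\mathcal F_N$ has a junction for all large $N$. If $m=2$, then for these $N$ so does every family obtained from $\mathcal F_N$ by splitting vectors into equal parts.
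\end{lemma}

\begin{proof}
We will order the family cyclically as $F_1,\dots,F_p$ and find a closed polygon with vertices $T_j$, where $T_{j-1}-T_j=F_j$, such that:
\begin{itemize}
\item[(a)] each side avoids $0$ and makes an angle in $(70^\circ,110^\circ)$ with the position vector of each of its points;
\item[(b)] the $T_j$ lie neither in a closed linear half-space nor in a union of two linear hyperplanes.
\end{itemize}
By (b) there are $\lambda_j>0$ with $\sum\lambda_jT_j=0$. Form the closed ring with vertices $z_j$, where $z_{j+1}-z_j=\lambda_jT_j$. Give its $j$-th segment $[z_j,z_{j+1}]$ the weight $|T_j|$, and attach at $z_j$ a ray in the direction $F_j$. The forces at $z_j$ are $T_j$, $-T_{j-1}$ and $F_j$, and they balance. The angles at $z_j$ are the exterior angles of the triangle $0\,T_{j-1}T_j$, so they lie in $(70^\circ,180^\circ)$ by (a). It remains to arrange (a), (b) and embeddedness.

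\emph{The case $m=2$.} Order the vectors counterclockwise by direction. The polygon is then convex and, as $N\to\infty$, it converges together with its tangent directions to a circle, which we center at $0$. So (a) and (b) hold for large $N$, and they survive subdivision of the sides.

The directions of the $T_j$ turn monotonically once around, so the ring is a convex polygon and the rays start outwards. The $j$-th segment and its two rays bound a convex region, because the two angles at this segment add up to $180^\circ$ plus the turning angle from $F_j$ to $F_{j+1}$. Glue these regions abstractly to each other and to the convex polygon. The angles at each $z_j$ add up to $360^\circ$, so we obtain a complete flat surface with a local isometry to $\RR^2$. This map is a covering, hence a bijection. Thus the graph is embedded.

\emph{The polygon for $m\geq3$.} Fix a small $\vartheta>0$. Inscribe in the unit sphere a polygonal path with sides shorter than $\vartheta$ and with a $\vartheta$-dense set of vertices. Partition the sphere into cells $\pm C_1,\dots,\pm C_s$ of positive measure, with null boundaries and diameters less than $\vartheta$. Put $v_i=\int_{C_i}u\,du$.

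Replace each side by a vector of the same length parallel to the nearest $\pm v_i$, and label it by $i$. If the cells are small enough, no vertex moves by more than $\vartheta$. For each $i$ pick a vertex whose position vector is orthogonal to $v_i$ up to $O(\vartheta)$. Insert there back-and-forth excursions parallel to $v_i$ and shorter than $\vartheta$, until the sides labelled $i$ have total length $\Lambda|v_i|$ for a constant $\Lambda$ independent of $i$. Traverse the resulting path forwards and then backwards, and scale it by $1/\Lambda$. We get a closed polygon $Q$ whose sides of type $\pm v_i$ add up to $\pm v_i$.

Now assign each vector $-F$, $F\in\mathcal F_N$, with direction in $\pm C_i$ to a side of type $\pm v_i$. Do so independently at random, with probabilities proportional to the side lengths. The expected sum assigned to a side converges to that side, and its variance is at most $\sum|F|^2\to0$. Hence there are assignments for which all these sums converge to the sides of $Q$.

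List the vectors side by side, starting at the initial vertex of $Q$. For large $N$, the part of the new polygon corresponding to a side of $Q$ stays within $O(\vartheta)/\Lambda$ of that side, and its directions differ from the direction of that side by $O(\vartheta)$. For small $\vartheta$ this gives (a). It also gives (b), as the directions of the $T_j$ are $O(\vartheta)$-dense. After a small translation we may assume in addition that no $T_k$ lies in a plane $\spn(F_i,F_j)$.

\emph{Embeddedness for $m\geq3$.} We show that a generic choice of $\lambda$ works. Consider two pieces (segments or rays) without a common vertex, and let $P$ be the span of their directions. They are joined by two non-empty arcs of the ring, with index sets $A$ and $A'$. Each of these sets contains an index $k$ with $T_k\notin P$:
\begin{itemize}
\item For two rays this holds for every $k$.
\item For the ray $i$ and the segment $j$, take $k=j\pm1$. If $T_k\in P$, then $P$ contains $F_j$ or $F_{j+1}$, as well as $F_i$ and $T_j$, which was excluded.
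\item For two segments, an arc with all $T_k$ in $P$ would give three consecutive vectors $T_{l-1},T_l,T_{l+1}\in P$. Then $T_l\in P=\spn(F_l,F_{l+1})$, which was excluded.
\end{itemize}
Since $\dim P<m$, there is a covector $\xi$ that vanishes on $P$ but not on all $T_k$ with $k\in A$, nor on all $T_k$ with $k\in A'$. If the two pieces meet, then $\sum_{k\in A}\lambda_k\xi(T_k)=0$.

Suppose this equation held on the whole space $\{\lambda:\sum\lambda_kT_k=0\}$. Then there would be a covector $\xi'$ with $\xi'(T_k)=\xi(T_k)$ for $k\in A$ and $\xi'(T_k)=0$ for $k\notin A$. Both $\xi'$ and $\xi-\xi'$ would be non-zero, and their kernels would cover all the $T_k$, contrary to (b). So it suffices to choose $\lambda$ outside finitely many proper subspaces.
\end{proof}

\begin{lemma}\label{LemCross}
Let $u_1,u_2\in\RR^2$ be non-parallel unit vectors. If $w_1/w_2$ is sufficiently close to $1$, then for all $p_1,p_2\geq1$ the family consisting of $p_i$ copies of each of $\pm w_iu_i$, $i=1,2$, has a junction.
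\end{lemma}

\begin{proof}
Draw $p_i$ parallel lines of direction $u_i$ and weight $w_i$. Let $\zeta>0$ be small. At each crossing $o$ delete the four segments from $o$ to the points $o\pm\zeta w_iu_i$, and insert the parallelogram with these four vertices. Give each of its sides a weight equal to its length divided by $2\zeta$. Every vertex is in equilibrium. If $w_1=w_2$, the parallelogram is a rectangle and all angles lie in $[90^\circ,180^\circ)$. The general case follows by continuity.
\end{proof}

\begin{lemma}\label{LemWeb}
There are a connected trivalent graph $\Gamma$, a compact $\cG$-invariant set $V\subset M^{V(\Gamma)}$, positive integers $k_e$ and a sign $s\in\{\pm1\}$ such that every minimizer $y$ of $\max_e\ell_e/k_e$ on $V$ has the following property:
\begin{itemize}
\item[$(*)$] $y$ is a web, it lies in the interior of $V$, and every non-zero non-negative stress $w$ of $y$ satisfies $s\mu(w)>0$.
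\end{itemize}
\end{lemma}

\begin{proof}
\emph{The graph.} By Lemma \ref{LemSample} and item (3) above, the forces of $w^N$ at any sequence of vertices $x_N\in S_N$ satisfy the hypotheses of Lemma \ref{LemRing}. So we can fix $N$ for which $w^N$ is positive and the conclusion of Lemma \ref{LemRing} holds at all vertices. Let $s$ be the sign of $\mu(w^N)$.

If $m\geq3$, let $\Gamma^0=\Gamma_N$ with the stress $w^0=w^N$, and put $p_e=1$ for all edges. If $m=2$, obtain $\Gamma^0$ by turning the crossings of $\Gamma_N$ into vertices, and let $w^0$ be the inherited stress. This framework is still rigid. Indeed, an infinitesimal motion preserving the new lengths preserves the old ones, so after subtracting a Killing field it vanishes on $S_N$. At a crossing it is then orthogonal to two transversal edges, so it vanishes there too. For $m=2$ put $p_e=\lceil pw^0_e\rceil$, with $p$ so large that Lemma \ref{LemCross} applies to the nearly equal weights $w_e^0/p_e$ at every crossing.

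In both cases we have an embedded connected rigid framework $x^0$. Split each force of $w^0$ along $e$ into $p_e$ equal parts. The resulting family at each vertex $v$ has a junction $J_v\subset T_{x^0_v}M$. Denote the positions of its vertices $i$ by $z^0_i$, and translate it so that one chosen vertex $o_v$ lies at the origin.

For each edge $e=vv'$ match the $p_e$ rays along $e$ in $J_v$ with those in $J_{v'}$. If $m=2$, match them in the order given by a unit normal field along $e$. This defines a connected trivalent graph $\Gamma$. Its \emph{short} edges are the segments of the junctions, and its \emph{long} edges are the matched pairs of rays.

\emph{The energy.} Put $L_e=\ell_e(x^0)$ and
$$
\varphi_e(t)=w^0_e(t-L_e)+K(t-L_e)^2,\qquad E_0(x)=\sum_e\varphi_e(\ell_e(x)).
$$
The function $E_0$ is $\cG$-invariant, and $x^0$ is a critical point because $w^0$ is a stress. By rigidity, for large $K$ its Hessian is positive definite on the normal space of the orbit $\cG x^0$. So the orbit has a compact invariant neighborhood $V_0$ on which $E_0\geq0$, with equality only on the orbit. Shrink $V_0$ so that $\varphi_e'(\ell_e)>0$ on it.

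For $y\in M^{V(\Gamma)}$ put $x(y)=(y_{o_v})_v$, and let $V=\{y:x(y)\in V_0\}$. For $\rho>0$ let $V_\rho$ consist of those $y\in V$ in which each short edge $ij$ has length at most $\rho|z_i^0-z_j^0|$. Let $E(y)$ be the sum of $\varphi_e(\ell_{e'}(y))/p_e$ over all long edges $e'$, where $e$ is the edge of $\Gamma^0$ underlying $e'$.

\emph{Minimizers of $E$ on $V_\rho$ satisfy $(*)$ for small $\rho$.} Take minimizers $y^\rho$ along a sequence $\rho\to0$. It suffices to verify $(*)$ along a subsequence. Collapsing each junction to $x^0_v$ gives a competitor, so $E(y^\rho)\le0$. Hence $x^\rho=x(y^\rho)$ approaches $\cG x^0$. Property $(*)$ is $\cG$-invariant, so we may assume $x^\rho\to x^0$.

For a vertex $i$ of $J_v$ write $y_i^\rho=\exp_{x^\rho_v}(\rho z_i^\rho)$, identifying nearby tangent spaces by parallel transport. After passing to a subsequence, $z^\rho\to z$. The limit satisfies $z_{o_v}=0$, and $|z_i-z_j|\le|z^0_i-z^0_j|$ for all short edges. Let $F_i$ be the sum of the forces on the rays at $i$. The first variation formula gives
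$$
E(y^\rho)=E_0(x^\rho)-\rho\sum_i\la F_i,z_i\ra+o(\rho).
$$
For $\theta\in(0,1)$ the points $\exp_{x_v^\rho}(\rho\theta z_i^0)$ eventually form an element of $V_\rho$. Comparing with it and letting $\theta\to1$ gives $\sum\la F_i,z_i\ra\geq\sum\la F_i,z^0_i\ra$. On the other hand, let $w_{ij}$ be the weights of the junctions. Their equilibrium gives
$$
\sum_i\la F_i,z_i\ra=\sum_{ij\text{ short}}w_{ij}\Big\la\frac{z^0_j-z^0_i}{|z^0_j-z^0_i|},z_j-z_i\Big\ra
\le\sum_{ij\text{ short}}w_{ij}|z_j^0-z_i^0|=\sum_i\la F_i,z_i^0\ra .
$$
So equality holds term by term, and $z=z^0$.

Thus, after rescaling by $1/\rho$ around $x_v^\rho$, the framework $y^\rho$ converges to $J_v$ on compact sets. Its angles therefore lie in $(60^\circ,180^\circ)$ for small $\rho$. For every constant $C$ it is eventually embedded within distance $C\rho$ of each $x_v^\rho$. For large $C$, long edges coming from different edges of $\Gamma^0$ cannot meet elsewhere, since $x^0$ is embedded and its edges leave each vertex in distinct directions. Two long edges coming from the same edge occur only if $m=2$. By our matching, both endpoints of one of them lie on the same side of the geodesic through the other, so they are disjoint. Hence $y^\rho$ is a web.

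Any limit of non-negative stresses of $y^\rho$ with total weight $1$ balances the limiting directions. By Lemma \ref{LemStress} it is a positive multiple of the weights of the junctions and their rays. The short edges have length $O(\rho)$, so the corresponding values of $\mu$ converge to a positive multiple of $\mu(w^N)$. This proves $(*)$.

\emph{The integers $k_e$.} Fix a small $\rho$ and a minimizer $y^*$ of $E$ on $V_\rho$. Suppose $y\in V$ satisfies $\ell_e(y)\le\ell_e(y^*)$ for all edges of $\Gamma$. Then $y\in V_\rho$. Since $E$ is strictly increasing in the lengths of the long edges, $y$ is again a minimizer and these lengths are unchanged. So all minimizers of $\max_e\ell_e/\ell_e(y^*)$ on $V$ satisfy $(*)$.

Property $(*)$ is open, because a limit of normalized stresses is a stress. By compactness of $V$, it still holds for all minimizers when the numbers $\ell_e(y^*)$ are replaced by sufficiently close rational numbers. Clearing denominators completes the proof.
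\end{proof}

\begin{proposition}\label{PropPacking}
There are a graph $G$ on $n$ vertices, a number $c\in(0,\varrho)$, and a non-empty compact set $Z\subset M^n$ with a neighborhood $U$ such that:
\begin{enumerate}
\item in each $z\in Z$, adjacent vertices are at distance $c$ and all other pairs are at a larger distance;
\item if $y\in U$ and all edges of $y$ have length at most $c$, then $y\in Z$;
\item the stresses of each $z\in Z$ are the multiples of one positive stress $w_z$ of total weight $1$;
\item either $\la w_z,h\ra>0$ for all $z\in Z$, or $\la w_z,h\ra<0$ for some $z\in Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Use the data of Lemma \ref{LemWeb}. Let $c$ be the minimum of $\max_e\ell_e/k_e$ on $V$, and let $Z_0$ be the compact set of minimizers. At $y\in Z_0$ no direction decreases all the lengths that realize the maximum. By Gordan's theorem of the alternative, these edges support a non-zero non-negative stress. By Lemma \ref{LemStress} this stress is positive on all edges. Hence $\ell_e(y)=k_ec$ for all $e$.

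Obtain $G$ by subdividing each edge $e$ of $\Gamma$ into $k_e$ edges. Let $Z$ consist of the equally spaced subdivisions of the webs in $Z_0$. Let $U$ consist of the configurations whose restriction to $V(\Gamma)$ lies in $V$.

If $y\in U$ has all edges at most $c$, its restriction lies in $Z_0$. Each chain of $k_e$ edges then joins two points at distance $k_ec$, so it is straight and equally spaced. This proves (2). A stress of $z\in Z$ is constant along each chain, so (3) follows from Lemma \ref{LemStress}. Subdivision does not change $\la w,h\ra$ and $Z$ is $\cG$-invariant, so (4) follows from $(*)$.

To obtain (1), multiply all $k_e$ by a large integer. This makes $c$ small and does not change $Z_0$. By compactness, all angles of the webs in $Z_0$ are at least some $\alpha>60^\circ$. Two points on adjacent edges at distances $ic$ and $jc$ from the common vertex, with $i,j\geq1$, are in normal coordinates at Euclidean distance at least
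$$
c\sqrt{(i-j)^2+2ij(1-\cos\alpha)}\geq c\sqrt{2-2\cos\alpha}>c .
$$
In a sufficiently small ball of fixed radius around the vertex, their Riemannian distance thus also exceeds $c$. Non-consecutive points on one edge are at least $2c$ apart. All remaining pairs are separated by a positive constant independent of $c$, since $Z_0$ is a compact family of embedded frameworks.
\end{proof}

\section{Selective Rips complexes}

We now recall the complexes and show that their PH controls the events of a filtration of configuration spaces. The Rips complex $\Rips(Y;r)$ of a metric space $Y$ consists of the finite subsets of diameter less than $r$.

\begin{definition}\label{DefSRips}
Let $\tilde r=(r_1\geq r_2\geq\dots)$ be positive scales. The \textbf{selective Rips complex} $\sRips(Y;\tilde r)$ of \cite{LV} consists of the finite subsets of $Y$ which, for each $i$, are unions of $i$ sets of diameter less than $r_i$.

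Write $\tilde r+\delta$ for the sequence $(r_i+\delta)_i$. Spaces $Y$ and $Y'$ are \textbf{$\delta$-interleaved} if there are linear maps
$$
H_*(\sRips(Y;\tilde r))\to H_*(\sRips(Y';\tilde r+\delta)),\qquad H_*(\sRips(Y';\tilde r))\to H_*(\sRips(Y;\tilde r+\delta))
$$
for all $\tilde r$ that commute with the inclusion-induced maps and whose two compositions are induced by inclusions. Let $d_I(Y,Y')$ be the infimum of such $\delta$.
\end{definition}

The function $d_I$ satisfies the triangle inequality, and it vanishes on pairs of spaces with isomorphic PH. The stability argument of \cite{CSO} carries over.

\begin{lemma}\label{LemStab}
For compact metric spaces, $d_I\le2d_{GH}$.
\end{lemma}

\begin{proof}
Choose maps $\alpha\colon Y\to Y'$ and $\beta\colon Y'\to Y$ subordinate to a correspondence of distortion less than $\delta$. They increase diameters by at most $\delta$, and the diameter of $A\cup\beta\alpha(A)$ exceeds that of $A$ by at most $2\delta$. So they are simplicial with a shift by $\delta$, and their compositions are contiguous to the inclusions.
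\end{proof}

Fix $n\geq2$. For $r\geq\eta>0$ let $K_r^\eta$ be the selective Rips complex of $M$ with
$$
r_{n-1}=r,\qquad r_n=r_{n+1}=\dots=\eta,
$$
and with all earlier scales larger than $r$ and than the diameter of $M$. Its simplices are the finite sets that can be covered both by $n$ sets of diameter less than $\eta$ and by $n-1$ sets of diameter less than $r$. For $\eta\le\eta'$, an \textbf{$(\eta,\eta')$-event} of $K$ in $(a,t,t',b)$ means that the map
$$
H_*(K_{t'}^\eta,K_a^\eta)\to H_*(K_b^{\eta'},K_t^{\eta'})
$$
is non-zero.

On the compact polyhedron $M^n/\Sigma_n$ define
$$
f(x)=\min_{i\neq j}d(x_i,x_j),\qquad C_r=\{f<r\}.
$$
The set $\{f>0\}$ is a manifold of dimension $nm$, and the complement of $C_r$ is the space of packings by $n$ open balls of radius $r/2$.

\begin{lemma}\label{LemDual}
Let $0<\eta\le\eta'<\varrho/3$ and let $\omega=(a,t,t',b)$ be a window.
\begin{enumerate}
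\item If $C$ has an event in $\omega$ and $\omega^{5\eta'}$ is a window, then $K$ has an $(\eta,\eta')$-event in $\omega^{5\eta'}$.
\item If $K$ has an $(\eta,\eta)$-event in $\omega$, $a\geq3\eta$, and $\omega^{5\eta}$ is a window, then $C$ has an event in $\omega^{5\eta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $|\Rips(M;\eta)|^n$ the product CW structure. Take the union of the cells $\sigma_1\times\dots\times\sigma_n$ with $\bigcup\sigma_i\in K_r^\eta$, and let $X_r^\eta$ be its quotient by $\Sigma_n$.

Let $r\geq a\geq3\eta$ and $\sigma\in K_r^\eta\setminus K_a^\eta$. Write $\sigma$ as a union of $n$ sets $\sigma_i$ of diameter less than $\eta$. None of them is empty and no two of them are closer than $\eta$, since otherwise $\sigma\in K^\eta_{3\eta}$. So they are the equivalence classes of the relation $d<\eta$ on $\sigma$. Thus the simplices of $K_r^\eta\setminus K_a^\eta$ correspond bijectively to the relative cells of $(X_r^\eta,X_a^\eta)$, each of which comes from a free orbit. This correspondence respects boundaries mod $2$, because a face in which some $\sigma_i$ disappears lies in $K_a^\eta$. We obtain isomorphisms
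$$
H_*(K_r^\eta,K_a^\eta)\cong H_{*-n+1}(X_r^\eta,X_a^\eta),
$$
natural in $a$, $r$ and $\eta$. It therefore suffices to prove the lemma with $X$ in place of $K$.

Call a point of $|\Rips(M;\eta)|$ $\varepsilon$-close to $x\in M$ if all vertices of its carrier simplex lie in $B(x,\varepsilon)$. Suppose $y_i$ is $\varepsilon$-close to $x_i$ for $i=1,\dots,n$, with $\varepsilon\geq\eta$. The pigeonhole principle and the triangle inequality give
\begin{equation}\label{EqClose}
y\in X_r^\eta\ \Rightarrow\ x\in C_{r+2\varepsilon},\qquad x\in C_r\ \Rightarrow\ y\in X^\eta_{r+2\varepsilon}.
\end{equation}

We use a controlled form of Hausmann's equivalence \cite{Hau}. By induction over skeleta there is a map $P\colon|\Rips(M;\eta')|\to M$ sending each simplex into the convex hull of its vertices. A triangulation of $M$ with mesh less than $\eta$ gives an inclusion $S\colon M\to|\Rips(M;\eta)|$. Each $y$ is $\eta'$-close to $P(y)$, and $S(x)$ is $\eta$-close to $x$. By \eqref{EqClose}, the induced maps of symmetric products send $X_r^{\eta'}$ into $C_{r+2\eta'}$ and $C_r$ into $X^\eta_{r+2\eta}$.

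Since $PS(x)\in B(x,\eta)$, the geodesic homotopy from $PS$ to the identity keeps $C_r$ inside $C_{r+2\eta}$. So the map defining an event of $C$ in $\omega$ factors through the map defining an $(\eta,\eta')$-event of $X$ in $\omega^{5\eta'}$. This proves (1).

For (2) take $\eta'=\eta$. Let $U_\sigma$ be the convex hull of the $2\eta$-neighborhood of a simplex $\sigma$. It lies in $B(v,3\eta)$ for each $v\in\sigma$. The radial contraction of $U_\sigma$ to $v$ does not increase distances, so $\Rips(U_\sigma;\eta)$ is contractible \cite[Proposition 2.2]{Hau}. Both $SP$ and the identity send $\sigma$ into this complex, and $U_\sigma$ grows with $\sigma$. By the carrier lemma they are joined by a homotopy with the same property.

During this homotopy the image of $y$ stays $4\eta$-close to $P(y)$. By \eqref{EqClose} the induced homotopy keeps $X^\eta_r$ inside $X^\eta_{r+10\eta}$. So the map defining an event of $X^\eta$ in $\omega$ factors through the map defining an event of $C$ in $\omega^{5\eta}$.
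\end{proof}

\begin{proposition}\label{PropTransfer}
Let $M$ and $M'$ be closed Riemannian manifolds with $d_I(M,M')<\delta$, where $20\delta$ is less than the constants $\varrho$ of both. If $C(M)$ has an event in $\omega$ and $\omega^{50\delta}$ is a window, then $C(M')$ has an event in $\omega^{50\delta}$.
\end{proposition}

\begin{proof}
Write $K$ and $L$ for the complexes of $M$ and $M'$, and put $(a,t,t',b)=\omega^{25\delta}$. By Lemma \ref{LemDual}(1) there is $z\in H_*(K_{t'}^\delta,K_a^\delta)$ with non-zero image in $H_*(K_b^{5\delta},K_t^{5\delta})$.

Suppose first that the boundary of $z$ is non-zero in $H_*(K_t^{3\delta})$. The interleaving maps it to a class in $H_*(L^{2\delta}_{a+\delta})$ that dies in $L^{2\delta}_{t'+\delta}$. This class is non-zero in $L^{2\delta}_{t-\delta}$, as we see by mapping back. So $L$ has a $(2\delta,2\delta)$-event in $\omega^{26\delta}$.

Otherwise the image of $z$ in $H_*(K^{3\delta}_{t'},K_t^{3\delta})$ comes from some $\alpha\in H_*(K_{t'}^{3\delta})$. The image of $\alpha$ in $H_*(K_b^{5\delta})$ does not come from $K_t^{5\delta}$. The interleaving maps $\alpha$ to a class in $H_*(L^{4\delta}_{t'+\delta})$. Mapping back shows that the image of this class in $H_*(L^{4\delta}_{b-\delta})$ does not come from $L^{4\delta}_{t-\delta}$. So $L$ has a $(4\delta,4\delta)$-event in $\omega^{26\delta}$.

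In both cases Lemma \ref{LemDual}(2) gives an event of $C(M')$ in $\omega^{46\delta}$, and hence in $\omega^{50\delta}$.
\end{proof}

\section{Detection of deformations}

We now combine Propositions \ref{PropPacking} and \ref{PropTransfer}. When the manifold is fixed, we write $d_I(g,g')$ and $d_{GH}(g,g')$ for the distances between $(M,g)$ and $(M,g')$.

\begin{theorem}\label{ThmMain}
Let $(M,g)$ be a closed connected Riemannian manifold of dimension at least two, and let $h$ be a smooth symmetric $2$-tensor. Let $g_\tau$ be Riemannian metrics with $g_\tau=g+\tau h+o(\tau)$ uniformly on $M$. Then the following are equivalent:
\begin{enumerate}
\item $h$ is not a Lie derivative of $g$;
\item $\liminf_{\tau\to0}d_{GH}(g_\tau,g)/|\tau|>0$;
\item $\liminf_{\tau\to0}d_I(g_\tau,g)/|\tau|>0$.
\end{enumerate}
If they fail, both distances are $o(\tau)$.
\end{theorem}

\begin{remark}
For each sign of $\tau$ the proof uses only the complexes $K^\eta_r$ for a single $n$, with $\eta$ comparable to $|\tau|$. We do not obtain an effective bound on $n$. By Lemma \ref{LemStab} the lower bound in (3) is also visible on sufficiently dense finite samples. More generally, if (1) holds, there is $\kappa>0$ such that for small $\tau\neq0$ no compact metric space within Gromov--Hausdorff distance $\kappa|\tau|$ of $(M,g_\tau)$ has the PH of $(M,g)$.
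\end{remark}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
If $h=\cL_Xg$, then pulling $g_\tau$ back by the time $\tau$ flow of $-X$ gives $g+o(\tau)$. So $d_{GH}(g_\tau,g)=o(\tau)$. In view of Lemma \ref{LemStab}, it remains to show that (1) implies (3). By that lemma we may assume $g_\tau=g+\tau h$. Since $-h$ is also non-trivial, we may assume $\tau>0$.

\emph{A submanifold and a transversal disc.} Apply Proposition \ref{PropPacking}, and regard $Z$ as a compact subset of the manifold $\{f>0\}\subset M^n/\Sigma_n$. Let $G$ have $q+1$ edges. Near $Z$ these edges are exactly the $q+1$ closest pairs of a configuration. Their lengths $\ell=(\ell_0,\dots,\ell_q)$ are locally defined smooth functions, and $f=\min_i\ell_i$.

Let $W$ be the set of configurations near $Z$ at which all $\ell_i$ are equal. At $z\in Z$ the image of $d\ell$ is the hyperplane $w_z^\perp$, which is complementary to the line spanned by $\mathbf 1=(1,\dots,1)$. So near $Z$ the set $W$ is a submanifold of codimension $q$. By Proposition \ref{PropPacking}(2), $f\geq c$ on $W$, with equality exactly on $Z$.

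We distinguish the two cases of Proposition \ref{PropPacking}(4). In the \emph{positive case} let $z_0\in Z$ be arbitrary. In the \emph{negative case} choose $z_0\in Z$ with $\la w_{z_0},h\ra<0$. At each $z\in Z$ the vector $\la w_z,h\ra\mathbf 1-(Ih(e))_e$ lies in $w_z^\perp$. So there is a tangent vector $\xi$ at $z$ with
$$
Ih(e)+d\ell_e(\xi)=\la w_z,h\ra\quad\text{for all edges }e.
$$
A partition of unity now gives a compactly supported vector field $\xi$ on $\{f>0\}$ with the following property. In the positive case all the quantities $Ih(e)+d\ell_e(\xi)$ are positive near $Z$, and in the negative case they are all negative near $z_0$.

Choose a small compact neighborhood $\Omega$ of $Z$ and put $W'=W\cap\Omega$. Choose a small closed $q$-disc $D$ in the interior of $\Omega$ that meets $W$ only at its center $z_0$, and does so transversally. Take $\Omega$ in the positive case, and $D$ in the negative case, so small that the signs above hold on it.

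At a point of $D$ at distance $\varepsilon$ from $z_0$, the $w_{z_0}$-weighted mean of the $\ell_i$ equals $c+O(\varepsilon^2)$, because $w_{z_0}$ is a stress. By transversality, $\max\ell_i-\min\ell_i$ is at least a positive constant times $\varepsilon$. All weights are positive, so after shrinking $D$ we have $f<c$ on $D\setminus\{z_0\}$. Choose $\gamma\in(0,c/2)$ such that
$$
f<c-2\gamma\ \text{ on }\partial D,\qquad f>c+2\gamma\ \text{ on }W\cap\partial\Omega .
$$

\emph{An event for each nearby function.} Let $\tilde f$ be continuous on $M^n/\Sigma_n$ with $|\tilde f-f|\le\gamma$, and suppose
\begin{equation}\label{EqWindow}
c-\gamma\le t\le\min_{W'}\tilde f,\qquad \max_D\tilde f<t'\le c+\gamma .
\end{equation}
Then $D$ is a relative cycle of $(\{\tilde f<t'\},\{\tilde f<c-\gamma\})$. The set $\{\tilde f<c+\gamma\}$ misses $W\cap\partial\Omega$, so it meets $W'$ in a relatively closed submanifold of codimension $q$. This submanifold is disjoint from $\{\tilde f<t\}$. The mod $2$ intersection number with it is thus a homomorphism
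$$
H_q(\{\tilde f<c+\gamma\},\{\tilde f<t\})\to\mathbb Z_2,
$$
and it takes the value $1$ on $D$. Hence the sublevel filtration of $\tilde f$ has an event in $(c-\gamma,t,t',c+\gamma)$.

\emph{The event moves.} Let $\Phi_\tau$ be the flow of $\xi$, extended by the identity to $M^n/\Sigma_n$. Let $f_\tau$ be the function $f$ of the metric $g_\tau$, and put $\tilde f=f_\tau\circ\Phi_\tau$. The sublevel filtration of $\tilde f$ is homeomorphic to $C(M,g_\tau)$. There are constants $A>\beta>0$ such that for small $\tau>0$:
\begin{itemize}
\item $|\tilde f-f|<A\tau$ everywhere;
\item $\tilde f>f+\beta\tau$ on $\Omega$ in the positive case;
\item $\tilde f<f-\beta\tau$ on $D$ in the negative case.
\end{itemize}
The last two statements hold because each $\ell_e$ changes at the rate $Ih(e)+d\ell_e(\xi)$. So \eqref{EqWindow} is satisfied by $(t,t')=(c+\beta\tau,\,c+A\tau)$ in the positive case and by $(t,t')=(c-A\tau,\,c-\beta\tau)$ in the negative case.

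Suppose $d_I(g_\tau,g)<\beta\tau/100$ for arbitrarily small $\tau>0$. For these $\tau$, Proposition \ref{PropTransfer} gives an event of $C(M,g)$ in
$$
\big(c-\gamma/2,\ t-\beta\tau/2,\ t'+\beta\tau/2,\ c+\gamma/2\big).
$$
The interval between the two middle entries does not contain $c$, and it converges to $c$ as $\tau\to0$. This contradicts Lemma \ref{LemTame}. Hence $d_I(g_\tau,g)\geq\beta\tau/100$ for all small $\tau>0$.
\end{proof}

The next two corollaries restate the theorem for curves of metrics and for finite-dimensional families.

\begin{corollary}\label{CorRigid}
Let $(g_\tau)_{\tau\in[0,1]}$ be a smooth family of Riemannian metrics on a closed connected manifold of dimension at least two. If their selective Rips complexes have isomorphic PH, then all $g_\tau$ are isometric.
\end{corollary}

\begin{proof}
By Theorem \ref{ThmMain}, $d_{GH}(g_{\tau+\varepsilon},g_\tau)=o(\varepsilon)$ for every $\tau\in(0,1)$. So the continuous function $\tau\mapsto d_{GH}(g_0,g_\tau)$ has derivative zero, and it vanishes identically. The manifolds are therefore isometric as metric spaces, and by the Myers--Steenrod theorem also as Riemannian manifolds.
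\end{proof}

\begin{corollary}\label{CorFamily}
Let $(g_p)$ be a smooth family of metrics on $M$ parameterized by a neighborhood of $0\in\RR^k$. Suppose its derivative at $0$ in every non-zero direction is non-trivial. Then there is $B>0$ such that for all $p$ near $0$
$$
|p|/B\le d_I(g_p,g_0)\le2d_{GH}(g_p,g_0)\le B|p| .
$$
\end{corollary}

\begin{proof}
Only the first inequality needs proof. If it fails, there are $p_j\to0$ with $d_I(g_{p_j},g_0)=o(|p_j|)$ and $p_j/|p_j|\to v$. Then $g_{p_j}=g_0+|p_j|h+o(|p_j|)$, where $h$ is the derivative in the direction $v$. This contradicts Theorem \ref{ThmMain} and Lemma \ref{LemStab}.
\end{proof}

\subsection{Volume and finiteness}

Proposition \ref{PropTransfer} also compares manifolds that are not assumed to be close to each other.

\begin{corollary}\label{CorVolume}
Closed connected Riemannian manifolds with $d_I(M,M')=0$ have the same dimension, volume and diameter.
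\end{corollary}

\begin{proof}
Let $p=p_n(M)$ be the maximum of $f$ on $M^n/\Sigma_n$. The mod $2$ fundamental class of the manifold $\{f>0\}$ along the compact set $\{f\geq p/2\}$ restricts non-trivially to the non-empty set $\{f\geq p\}$. So $C(M)$ has an event in $(p/2,p,p+1,p+2)$. By Proposition \ref{PropTransfer}, $C_{p-50\delta}(M')$ is a proper subset of $(M')^n/\Sigma_n$ for all small $\delta$. Thus $p_n(M')\geq p_n(M)$, and by symmetry equality holds for all $n$.

The number $p_2$ is the diameter. Moreover,
$$
n^{1/m}p_n(M)\to c_m\operatorname{Vol}(M)^{1/m},
$$
where $c_m>0$ depends only on $m$. This is proved in \cite{BHS} for compact submanifolds of Euclidean space with the Euclidean distance. It applies here by Nash's embedding theorem, as the ratio of the two distances tends to $1$ for close points. Hence the numbers $p_n$ determine dimension and volume.
\end{proof}

\begin{corollary}
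Fix a bound on the absolute value of sectional curvature. Up to isometry, only finitely many closed Einstein manifolds obeying this bound share a given PH of selective Rips complexes. In particular, only finitely many closed hyperbolic surfaces, or closed flat manifolds, share it.
\end{corollary}

\begin{proof}
Suppose there are infinitely many. By Corollary \ref{CorVolume} they have a common dimension, volume and diameter. By Cheeger--Gromov compactness and elliptic regularity, a subsequence is represented by pairwise non-isometric Einstein metrics $g_j$ on one manifold, converging smoothly to an Einstein metric $g$.

We use the local structure of the moduli space of Einstein metrics, due to Ebin and Koiso \cite[Chapter 12]{Be2}. Up to diffeomorphisms, the nearby Einstein metrics of the same volume lie in a finite-dimensional manifold of metrics whose tangent space at $g$ consists of divergence-free tensors. Such tensors are $L^2$-orthogonal to Lie derivatives, so Corollary \ref{CorFamily} applies.

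On the other hand, $d_I(g_j,g)\le d_I(g_j,g_i)+2d_{GH}(g_i,g)=2d_{GH}(g_i,g)$ for all $i$. So $d_I(g_j,g)=0$, and $g_j$ is isometric to $g$ for all large $j$. This is a contradiction.
\end{proof}

\subsection{Example}\label{SubExample}

We show that Corollaries \ref{CorRigid} and \ref{CorVolume} fail for ordinary Rips complexes on every closed connected manifold of dimension $m\geq2$. Write the manifold as
$$
M_L=A\cup\big(S^{m-1}\times[0,L]\big)\cup B,
$$
where $B$ is a disc and $A$ is the complement of an open disc. Use the product metric on the tube, and fixed metrics on $A$ and $B$ that are products near the boundary. As $L$ varies we obtain a smooth family of metrics with unbounded volume and diameter.

The Gromov--Hausdorff distance from $M_L$ to $[0,L]$ is bounded independently of $L$. So the spaces $M_L$ are $\delta$-hyperbolic for a common $\delta$. The Rips complexes of a $\delta$-hyperbolic geodesic space are contractible at all scales beyond a fixed multiple of $\delta$ \cite{LMO}. Hence there is $r_0$, independent of $L$, such that $\Rips(M_L;r)$ is contractible for $r>r_0$.

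Let $L>10r_0$ and $r\le r_0$. Then $\Rips(M_L;r)$ is the union of the Rips complexes of
$$
A\cup\big(S^{m-1}\times[0,L-r_0]\big)\quad\text{and}\quad\big(S^{m-1}\times[r_0,L]\big)\cup B,
$$
which intersect in the Rips complex of $S^{m-1}\times[r_0,L-r_0]$. Retracting the tube along its axis does not increase any distance smaller than $r_0$ within these three pieces. By the contiguity argument of \cite[Proposition 2.2]{Hau}, their Rips complexes are homotopy equivalent to those of $A$, of $B$ and of a slice $S^{m-1}$.

For $L'>L$, collapsing the middle part of the tube to a slice defines a $1$-Lipschitz map $M_{L'}\to M_L$. It respects the three pieces and induces isomorphisms on the homology of their Rips complexes. By the Mayer--Vietoris sequence it induces isomorphisms
$$
H_*(\Rips(M_{L'};r))\to H_*(\Rips(M_L;r))
$$
for $r\le r_0$, and by contractibility it does so for $r>r_0$ as well. Thus all $M_L$ with $L>10r_0$ have the same Rips PH in every degree and at every scale. By Corollary \ref{CorVolume}, selective Rips complexes distinguish any two of them.

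\begin{thebibliography}{99}

\bibitem{AA} M. Adamaszek and H. Adams, \emph{The Vietoris--Rips complexes of a circle}, Pacific J. Math. 290 (2017), 1--40.

\bibitem{Ans} P. M. Anselone, \emph{Collectively Compact Operator Approximation Theory and Applications to Integral Equations}, Prentice-Hall, 1971.

\bibitem{BBK} Y. Baryshnikov, P. Bubenik and M. Kahle, \emph{Min-type Morse theory for configuration spaces of hard spheres}, Int. Math. Res. Not. (2014), 2577--2592.

\bibitem{Be1} A. L. Besse, \emph{Manifolds all of whose Geodesics are Closed}, Springer, 1978.

\bibitem{Be2} A. L. Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem{BHS} S. V. Borodachov, D. P. Hardin and E. B. Saff, \emph{Asymptotics of best-packing on rectifiable sets}, Proc. Amer. Math. Soc. 135 (2007), 2369--2380.

\bibitem{CSO} F. Chazal, V. de Silva and S. Oudot, \emph{Persistence stability for geometric complexes}, Geom. Dedicata 173 (2014), 193--214.

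\bibitem{CW} R. Connelly and W. Whiteley, \emph{Second-order rigidity and prestress stability for tensegrity frameworks}, SIAM J. Discrete Math. 9 (1996), 453--491.

\bibitem{CS} C. Croke and V. Sharafutdinov, \emph{Spectral rigidity of a compact negatively curved manifold}, Topology 37 (1998), 1265--1273.

\bibitem{GW} C. Gordon and E. Wilson, \emph{Isospectral deformations of compact solvmanifolds}, J. Differential Geom. 19 (1984), 241--256.

\bibitem{GV} P. Gori\v can and \v Z. Virk, \emph{Critical edges in Rips complexes and persistence}, arXiv:2304.05185.

\bibitem{Gro} M. Gromov, \emph{Morse spectra, homology measures and parametric packing problems}, arXiv:1710.03616.

\bibitem{GK} V. Guillemin and D. Kazhdan, \emph{Some inverse spectral results for negatively curved 2-manifolds}, Topology 19 (1980), 301--312.

\bibitem{Hau} J.-C. Hausmann, \emph{On the Vietoris--Rips complexes and a cohomology theory for metric spaces}, Ann. of Math. Stud. 138 (1995), 175--188.

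\bibitem{LV} B. Leme\v z and \v Z. Virk, \emph{Finite reconstruction with selective Rips complexes}, arXiv:2205.05525.

\bibitem{LMO} S. Lim, F. M\'emoli and O. B. Okutan, \emph{Vietoris--Rips persistent homology, injective metric spaces, and the filling radius}, Algebr. Geom. Topol. 24 (2024), 1019--1100.

\bibitem{MOS} C. Maria, S. Oudot and E. Solomon, \emph{Intrinsic topological transforms via the distance kernel embedding}, arXiv:1912.02225.

\bibitem{MW} F. M\'emoli and Q. Wang, \emph{Critical diameters and Vietoris--Rips filtrations}, arXiv:2609.33009.

\bibitem{OS} S. Oudot and E. Solomon, \emph{Barcode embeddings for metric graphs}, arXiv:1712.03630.

\bibitem{TMB} K. Turner, S. Mukherjee and D. M. Boyer, \emph{Persistent homology transform for modeling shapes and surfaces}, arXiv:1310.1030.

\bibitem{V1} \v Z. Virk, \emph{1-dimensional intrinsic persistence of geodesic spaces}, J. Topol. Anal. 12 (2020), 169--207.

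\bibitem{V2} \v Z. Virk, \emph{Footprints of geodesics in persistent homology}, Mediterr. J. Math. 19 (2022), article 160.

\bibitem{V3} \v Z. Virk, \emph{Persistent homology with selective Rips complexes detects geodesic circles}, arXiv:2108.07460.

\end{thebibliography}
\end{document}
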